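\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{shuffle}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\operatorname{vol}(\Gamma\backslash\mathbb H)}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}

\title[Manin's iterated integrals and closed horocycles]{The distribution of Manin's iterated integrals via closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
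\subjclass[2020]{Primary 11F67; Secondary 37A17, 60F05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matthes and Risager on the moments and the distribution of Manin's iterated integrals, for every cofinite group with cusps. An averaging argument on closed horocycles takes the place of twisted Eisenstein series. The method also shows that a limit distribution exists in every length, and identifies it as the law of an iterated integral of complex Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Manin \cite{Manin} applied Chen's iterated integrals \cite{Chen} to cusp forms, and obtained a noncommutative extension of the theory of modular symbols. To a word $v=f_1\cdots f_l$, whose letters are holomorphic cusp forms of weight 2 for $\G=\G_0(q)$, he attached the numbers
\[
I_{i\infty}^{r}(v)=\int_{i\infty}^{r}f_1(z_1)\int_{i\infty}^{z_1}f_2(z_2)\cdots\int_{i\infty}^{z_{l-1}}f_l(z_l)\,dz_l\cdots dz_1,\qquad r\in\mathbb Q.
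\]
Choose $r$ uniformly among the reduced fractions in $[0,1)$ whose denominator $c$ satisfies $q\mid c$ and $c\leq M$. We are concerned with the random variable
\[
Z_M=\left(\frac{\vol}{8\log c}\right)^{l/2}I_{i\infty}^{r}(v)
\]
for large $M$.

In length $l=1$ the limit is Gaussian. This averaged form of a conjecture of Mazur and Rubin is due to Petridis and Risager \cite{PR18}, who had earlier treated another ordering \cite{PR04}. Their spectral method was extended by Nordentoft \cite{Nordentoft} and Constantinescu \cite{Constantinescu}. Proofs by transfer operators were given by Lee--Sun \cite{LeeSun}, Bettin--Drappeau \cite{BD} and Bettin--Drappeau--Lee \cite{BDL}, and a recent preprint of Kim and Lee \cite{KimLee} removes the average over $c$.

Higher lengths were taken up by Matthes and Risager \cite{MR}. To state their result let $\inprod{f}{h}=\int_{\G\backslash\HH}f\overline h\,dxdy$ be the Petersson product, and put
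\begin{equation}\label{eq:b}
b(f_1\cdots f_k,\,h_1\cdots h_k)=\frac1{k!}\prod_{j=1}^k\inprod{f_j}{h_j},
\end{equation}
with $b(u,w)=0$ for words of different lengths. Let $c_n(u)$ be the coefficient of the word $u$ in the shuffle power $v^{\shuffle n}$, that is, the number of ways to obtain $u$ by interleaving $n$ labelled copies of $v$. Set
\begin{equation}\label{eq:m}
m_{n_1,n_2}(v)=\sum_{u,w}c_{n_1}(u)c_{n_2}(w)\,b(u,w).
\end{equation}
This is zero unless $n_1=n_2$.

\begin{thm}[Matthes--Risager]\label{thm:main}
Let $l\geq1$ and let $M\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item For all $n_1,n_2\geq0$ we have $\E(Z_M^{n_1}\overline{Z_M}^{n_2})\to m_{n_1,n_2}(v)$. These limits are the moments of at least one rotationally invariant distribution.
\item If $l\leq2$ then $Z_M$ converges in distribution. The limit is rotationally invariant and is determined by the Gram matrix $(\inprod{f_j}{f_k})_{j,k}$.
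\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. We do so in the full generality of \cite[Thms.~4.3 and 6.1]{MR}: the group is any cofinite group with cusps, and the symbols may be ordered along the orbit of any cusp or of any point of $\HH$. Examples \ref{ex:powers} and \ref{ex:orthonormal} recover the explicit densities of \cite{MR}, and the fact that for $l\geq3$ the moments need not determine a distribution.

Because of that fact, convergence in distribution for general words of length $l\geq3$ was left open in \cite{MR}. One further page settles it. Let $(B_1,\ldots,B_l)$ be a Brownian motion in $\C^l$, started at $0$, with
\[
\E\big(B_j(t)\overline{B_k(t)}\big)=t\inprod{f_j}{f_k},\qquad \E\big(B_j(t)B_k(t)\big)=0.
\]

\begin{thm}\label{thm:all}
For every $l\geq1$ the variable $Z_M$ converges in distribution to the iterated It\^o integral
\[
X(v)=\int_{0<t_l<\cdots<t_1<1}dB_l(t_l)\cdots dB_1(t_1).
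\]
\end{thm}

\begin{rem}
The only earlier proof of Theorem \ref{thm:main} for $l\geq2$ that we know of is that of \cite{MR}. It continues the twisted Eisenstein series of Chinta, Horozov and O'Sullivan \cite{CHO} by means of resolvents in all even weights, bounds them on vertical lines, analyses their poles at $s=1$, and ends with a contour integration.

We average the functions $z\mapsto I_{i\infty}^z(v)$ over the horocycle $\Im z=y$ instead. Parseval's identity gives a recursion for these averages, which contains an automorphic factor $y^2f\overline h$. After normalization the iterated integrals hardly change over a bounded hyperbolic distance, so this factor may be replaced by its mean (Proposition \ref{prop:key}). The same proposition, applied to a counting function, carries us from the horocycle to the fractions. Apart from textbook material we use two classical facts, neither involving modular symbols: long closed horocycles equidistribute, and the time-one map of the horocycle flow is ergodic.

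The argument is qualitative, as is Theorem \ref{thm:main}. It does not give the analytic continuation of the twisted series, or the error terms in the intermediate estimates \cite[Thms.~4.1 and 4.2]{MR}.
\end{rem}

\begin{rem}
The individual devices have precedents. The use of shuffles for higher moments, and the idea of a recursion which deletes first letters, come from \cite{MR}. Makarov \cite{Makarov} bounded the integral means of Bloch functions by a recursion of the same kind as ours. The averaging in Proposition \ref{prop:key} is the mechanism behind Eagleson's theorem \cite{Eagleson,Zweimuller}, and was used on horocycles by Venkatesh \cite{Venkatesh}. Counting by equidistribution follows Eskin and McMullen \cite{EM}; for Farey fractions see Marklof \cite{Marklof} and Athreya--Cheung \cite{AC}. In length one, Kim and Lee \cite{KimLee} also compare rational points with random real points, by a different method. The proof of Theorem \ref{thm:all} uses the classical approach to diffusion limits through the backward equation \cite{Khintchine}. Related limit theorems are known for random walks on nilpotent covering graphs \cite{IKN}.
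\end{rem}

\begin{rem}
Section \ref{sec:symbols} contains the recursion and an a priori bound. We evaluate the horocycle averages in Section \ref{sec:horocycles}, pass to the discrete averages in Section \ref{sec:moments}, and finish the proof of Theorem \ref{thm:main} in Section \ref{sec:distribution}. Section \ref{sec:all} proves Theorem \ref{thm:all}, and is the only place where stochastic calculus appears.
\end{rem}

\section{Noncommutative modular symbols}\label{sec:symbols}

From now on $\G$ is any cofinite discrete subgroup of $G=\mathrm{PSL}_2(\mathbb R)$ with a distinguished cusp. Conjugation changes neither iterated integrals nor Petersson products, so we may assume that this cusp is $\infty$ and that its stabilizer $\G_\infty$ is generated by $\tau\colon z\mapsto z+1$. We write $z=x+iy$, and $\HH^*$ for the union of $\HH$ and the cusps.

Fix a finite set of holomorphic cusp forms of weight 2 for $\G$. Words are words in this alphabet, $l(v)$ is the length of $v$, and $\e$ is the empty word. For $a,b\in\HH^*$ and a letter $f$ put
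\[
I_a^b(\e)=1,\qquad I_a^b(fv)=\int_a^bf(z)I_a^z(v)\,dz,
\]
cusps being approached along geodesics. We use the standard identities \cite{Chen,Manin}
\begin{gather}
I_{\g a}^{\g b}(v)=I_a^b(v)\quad(\g\in\G),\qquad I_a^c(v)=\sum_{v=v'v''}I_b^c(v')I_a^b(v''),\label{eq:paths}\\
I_a^b(v)^n=\sum_uc_n(u)I_a^b(u).\label{eq:shuffle}
\end{gather}
They come from a change of variables, from cutting the path at $b$, and from dividing a product of simplices into simplices. Every word occurring in \eqref{eq:shuffle} has length $nl(v)$.

Let $F_v(z)=I_\infty^z(v)$. For $v\neq\e$ this is a power series in $e^{2\pi iz}$ without constant term. Since $y\abs{f(z)}$ is bounded on $\HH$,
\begin{equation}\label{eq:derivative}
F_{fv}'=fF_v,\qquad y\abs{F_{fv}'}\ll\abs{F_v}.
\end{equation}
For a function $H$ of period 1 write
\[
A_y(H)=\int_0^1H(x+iy)\,dx.
\]
If $F=\sum_{n\geq1}\alpha_ne^{2\pi inz}$ and $\widetilde F=\sum_{n\geq1}\beta_ne^{2\pi inz}$ are holomorphic on $\HH$, then
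\[
A_y\big(F\overline{\widetilde F}\big)=\sum_{n\geq1}\alpha_n\overline{\beta_n}e^{-4\pi ny}=4\int_y^\infty(t-y)A_t\big(F'\overline{\widetilde F'}\big)\,dt
\]
by Parseval's identity. The integrand decays exponentially. Hence, for letters $f,h$, words $v,w$ and $0<y\leq1/2$,
\begin{equation}\label{eq:recursion}
A_y\big(F_{fv}\overline{F_{hw}}\big)=4\int_y^{1/2}\Big(1-\frac yt\Big)A_t\big(t^2f\overline h\,F_v\overline{F_w}\big)\frac{dt}t+O(1).
\end{equation}

\begin{prop}\label{prop:bound}
For every word $v$, every $p\geq1$ and all $y>0$,
\[
A_y(\abs{F_v}^p)\ll_{v,p}\big(\log(2+1/y)\big)^{pl(v)/2}.
\]
\end{prop}

\begin{proof}
For $y\geq1/2$ the function $F_v$ is bounded. For $y\leq1/2$, \eqref{eq:recursion} gives
\[
A_y(\abs{F_{fv}}^2)\ll1+\int_y^{1/2}A_t(\abs{F_v}^2)\frac{dt}t,
\]
so the case $p=2$ follows by induction on the length. Then \eqref{eq:shuffle} gives the case $p=2n$, and H\"older's inequality gives the rest.
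\end{proof}

Accordingly, for $y<1$ we normalize by
\[
\kappa=\frac4{\vol},\qquad L(y)=\kappa\log(1/y),\qquad \xi_v(z)=L(y)^{-l(v)/2}F_v(z).
\]
By Proposition \ref{prop:bound} and \eqref{eq:derivative} we have, for each $p\geq1$ and all $y\leq1/2$,
\begin{equation}\label{eq:slow}
A_y(\abs{\xi_v}^p)\ll1,\qquad A_y(\abs{y\,\partial_x\xi_v}^p)\ll L(y)^{-p/2}.
\end{equation}

\section{Horocycle averages twisted with noncommutative modular symbols}\label{sec:horocycles}

Let $\nu$ be the $G$-invariant probability measure on $\G\backslash G$. For a function $\phi$ on $\G\backslash G$ we write $\nu(\phi)$ for its integral, and
\[
\phi(z)=\phi(\G g_z),\qquad g_z=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
Then $\phi(z+1)=\phi(z)$. Call $\phi$ \emph{admissible} if it is bounded, Borel, and continuous $\nu$-almost everywhere. The two classical facts that we need are these.

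\begin{enumerate}[label=(\Alph*)]
\item\label{equi} If $\phi$ is admissible, then $A_y(\phi)\to\nu(\phi)$ as $y\to0$.
\item\label{ergodic} The map $\G g\mapsto\G g\tau$ is ergodic with respect to $\nu$.
\end{enumerate}
For continuous $\phi$ of compact support \ref{equi} is Sarnak's theorem \cite{Sarnak}; a short proof from mixing is in \cite{EM}. It extends to admissible $\phi$ by the portmanteau theorem. Statement \ref{ergodic} is a case of Moore's ergodicity theorem \cite{Moore}.

Call a function $\Phi\colon\C^k\to\C$ \emph{tame} if it is $C^1$ in the real sense and its first derivatives grow at most polynomially.

\begin{prop}\label{prop:key}
Let $\phi$ be admissible, and let $H=\Phi(\xi_{v_1},\ldots,\xi_{v_k})$ for a tame function $\Phi$ and words $v_1,\ldots,v_k$. Then
\[
A_y(\phi H)=\nu(\phi)A_y(H)+o(1)\qquad\text{as }y\to0.
\]
\end{prop}

\begin{proof}
By \eqref{eq:slow}, the chain rule and the Cauchy--Schwarz inequality,
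\[
A_y(\abs H^2)\leq C^2,\qquad A_y(\abs{y\,\partial_xH})\to0,
\]
for some constant $C$. Subtracting a constant from $\phi$, we may assume that $\nu(\phi)=0$. Fix $n$ and put $\phi_n(\G g)=\frac1n\sum_{j=0}^{n-1}\phi(\G g\tau^j)$. As $g_z\tau^j=g_{z+jy}$, shifting $x$ in each term gives
\begin{align*}
\abs{A_y(\phi_nH)-A_y(\phi H)}&\leq\frac{\norm\phi_\infty}n\sum_{j=0}^{n-1}\int_0^1\abs{H(z-jy)-H(z)}\,dx\\
&\leq n\norm\phi_\infty A_y(\abs{y\,\partial_xH})\to0.
\end{align*}
By the Cauchy--Schwarz inequality, and \ref{equi} applied to $\abs{\phi_n}^2$, it follows that
\[
\limsup_{y\to0}\abs{A_y(\phi H)}\leq C\,\nu(\abs{\phi_n}^2)^{1/2}.
\]
The right side tends to $0$ as $n\to\infty$, by \ref{ergodic} and the mean ergodic theorem.
\end{proof}

\begin{prop}\label{prop:pairs}
For all words $v,w$ we have $A_y(\xi_v\overline{\xi_w})\to b(v,w)$ as $y\to0$.
\end{prop}

\begin{proof}
If both words are empty the average is $1$, and if exactly one is empty it is $0$. Assume the claim for $v,w$. We deduce it for $fv,hw$. Put $k=1+(l(v)+l(w))/2$. The function $y^2f\overline h$ on $\G\backslash\HH$ is bounded and continuous, with mean $\kappa\inprod fh/4$. Applying Proposition \ref{prop:key} to its pullback under $\G g\mapsto\G gi$, we get
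\[
4A_t\big(t^2f\overline h\,F_v\overline{F_w}\big)=\big(\inprod fh\,b(v,w)+o(1)\big)\,\kappa L(t)^{k-1}\qquad\text{as }t\to0.
\]
Insert this in \eqref{eq:recursion}. The term $y/t$ contributes $O(L(y)^{k-1})$, and $\kappa\,dt/t=-dL(t)$. Therefore
\[
A_y\big(\xi_{fv}\overline{\xi_{hw}}\big)\to\frac1k\inprod fh\,b(v,w)=b(fv,hw).\qedhere
\]
\end{proof}

\section{Moments along orbits of points and cusps}\label{sec:moments}

Fix a word $v=f_1\cdots f_l$ with $l\geq1$. We treat the two orderings of \cite{MR} together. Each is described by a base point $a\in\HH^*$, a subgroup $\Lambda\subseteq\G$ fixing $a$, and a map $P\colon G\to\HH\cup\{\infty\}$.

\begin{enumerate}
\item[(X)] Fix any $a\in\HH^*$ and $z_0\in\HH$. Put $\Lambda=\{1\}$ and $P(g)=gz_0$.
\item[(Y)] Fix a cusp $\fb$ and a scaling matrix $\sigma_\fb$, so that $\sigma_\fb\infty=\fb$ and $\sigma_\fb\tau\sigma_\fb^{-1}$ generates $\G_\fb$. Put $a=\fb$, $\Lambda=\G_\fb$, and
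\[
P(g)=\frac\alpha c+\frac i{c^2}\qquad\text{if }g\sigma_\fb=\pm\begin{pmatrix}\alpha&*\\c&*\end{pmatrix},
\]
with $P(g)=\infty$ when $c=0$.
\end{enumerate}
In both cases $P$ is continuous as a map to the Riemann sphere, is right $\Lambda$-invariant, and satisfies
\begin{equation}\label{eq:equivariance}
P(g_zg)=x+yP(g).
\end{equation}
By \eqref{eq:paths} we have, for all $\g\in\G$ and $z\in\HH$,
\begin{equation}\label{eq:three}
I_a^{\g a}(v)=\sum_{v=v'v''v'''}I_{\g^{-1}z}^a(v')\,F_{v''}(z)\,I_a^\infty(v''').
\end{equation}
Replacing $(\g,z)$ by $(\tau\g,z+1)$ does not change the right side. So the left side depends only on the double coset $\G_\infty\g\Lambda$.

Let $\cS$ be the set of double cosets with $P(\g)\neq\infty$, and write $P(\g)=x_\g+iy_\g$. The set $\cS(M)=\{\g\in\cS:y_\g\geq1/M\}$ is finite \cite[Ch.~2]{Iwaniec}. Put
\[
W(\g)=L(y_\g)^{-l/2}I_a^{\g a}(v),
\]
with arbitrary values at the finitely many $\g$ for which $y_\g\geq1$. Let $W_M$ be the value of $W$ at a uniformly chosen element of $\cS(M)$. In cases (X) and (Y) this is the variable called $X_M^v$ and $Y_M^v$ in \cite{MR}. For $\G=\G_0(q)$ and $\fb=\infty$ we have $Z_M=W_{M^2}$.

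\begin{prop}\label{prop:transfer}
Let $\Phi\colon\C\to\C$ be tame. If $A_y(\Phi(\xi_v))\to\lambda$ as $y\to0$, then $\E(\Phi(W_M))\to\lambda$ as $M\to\infty$.
\end{prop}

\begin{proof}
Let $R=(-1,0]+i[1,2)$, and consider the counting function
\[
\phi(\G g)=\#\{\g\in\G/\Lambda:P(g^{-1}\g)\in R\}.
\]
There is a compact set $K\subseteq G$ with $P^{-1}(\overline R)\subseteq K\Lambda$. This is clear in case (X). In case (Y) the condition $P(g)\in\overline R$ bounds $\alpha$, $c$ and $1/c$, and modulo $\Lambda$ the lower right entry of $g\sigma_\fb$ can be taken between $0$ and $c$.

Every coset counted by $\phi(\G g)$ thus has a representative in $gK$. Hence $\phi\leq\#(\G\cap K^{-1}K)$, and only finitely many cosets are counted as $g$ ranges over a compact set. By \eqref{eq:equivariance} the map $P$ is a submersion onto $\HH$ where it is finite, so $P^{-1}(\partial R)$ is null and $P^{-1}(R)$ has interior points. Therefore $\phi$ is admissible and $\nu(\phi)>0$.

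By \eqref{eq:equivariance}, the coset $\g\Lambda$ is counted by $\phi(z)$ exactly when
\begin{equation}\label{eq:counted}
y\leq y_\g<2y\qquad\text{and}\qquad x_\g\leq x<x_\g+y.
\end{equation}
In that case choose $\g\in g_zK$. Then $\g^{-1}z$ lies in the compact set $K^{-1}i$, so the outer factors in \eqref{eq:three} are bounded. The term with $v''=v$ is $F_v(z)$, and $L(y_\g)=L(y)+O(1)$. For small $y$ we conclude that
\[
W(\g)-\xi_v(z)\ll L(y)^{-1/2}\Theta(z),\qquad\text{where }\Theta=\sum_{l(u)\leq l}\abs{\xi_u}\geq1.
\]
Since $\Phi$ is tame, there is a constant $C$ such that
\[
\Phi(W(\g))=\Phi(\xi_v(z))+O\big(L(y)^{-1/2}\Theta(z)^C\big).
\]
Sum this over the cosets counted by $\phi(z)$, and integrate over $0\leq x<1$. Since $x_{\tau\g}=x_\g+1$, the left side unfolds by \eqref{eq:counted} to
\[
\Sigma(y):=y\sum_{\substack{\g\in\cS\\y\leq y_\g<2y}}\Phi(W(\g)).
\]
By \eqref{eq:slow} the right side is $A_y(\phi\,\Phi(\xi_v))+o(1)$. So Proposition \ref{prop:key} shows that $\Sigma(y)\to\nu(\phi)\lambda$ as $y\to0$.

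As each $\cS(M)$ is finite, it follows that $\Sigma$ is bounded on $(0,\infty)$. Dominated convergence now gives
\[
\frac1M\sum_{\g\in\cS(M)}\Phi(W(\g))=\sum_{j\geq0}2^{-j}\,\Sigma(2^j/M)\to2\nu(\phi)\lambda.
\]
The case $\Phi=1$ reads $\#\cS(M)/M\to2\nu(\phi)>0$, and we divide.
\end{proof}

\begin{thm}\label{thm:moments}
For all $n_1,n_2\geq0$ we have $\E(W_M^{n_1}\overline{W_M}^{n_2})\to m_{n_1,n_2}(v)$ as $M\to\infty$.
\end{thm}

\begin{proof}
By \eqref{eq:shuffle} we have $\xi_v^n=\sum_uc_n(u)\xi_u$. Hence $A_y(\xi_v^{n_1}\overline{\xi_v}^{n_2})\to m_{n_1,n_2}(v)$ by Proposition \ref{prop:pairs}, and Proposition \ref{prop:transfer} applies.
\end{proof}

\section{Distributions in length at most two}\label{sec:distribution}

Together with Theorem \ref{thm:moments}, the following statement contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:distribution}
Some rotationally invariant distribution has the moments $m_{n_1,n_2}(v)$. If $l\leq2$ then it is the only distribution with these moments, it depends only on the Gram matrix of the letters of $v$, and $W_M$ converges to it.
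\end{thm}

\begin{proof}
By Theorem \ref{thm:moments} each absolute moment of $W_M$ is bounded in $M$. So the family is tight, and by uniform integrability every subsequential limit has the moments $m_{n_1,n_2}(v)$. These vanish for $n_1\neq n_2$, so averaging such a limit over all rotations does not change them.

Every word $u$ with $c_n(u)\neq0$ is a rearrangement of $v^n$, and $\sum_uc_n(u)=(nl)!/l!^n$. Applying the Cauchy--Schwarz inequality to each factor in \eqref{eq:b}, we find
\[
m_{n,n}(v)\leq\frac{(nl)!}{l!^{2n}}\prod_{j=1}^l\norm{f_j}^{2n}.
\]
If $l\leq2$, any random variable $X$ with these moments therefore has $\E(\cosh(\eta\abs X))<\infty$ for some $\eta>0$. So the law of each real linear form in $X$ is determined by its moments \cite[Thm.~30.1]{Billingsley}, and hence so is the law of $X$. All subsequential limits thus coincide. Finally, \eqref{eq:m} involves only the Gram matrix.
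\end{proof}

\begin{example}\label{ex:powers}
Let $\norm f=1$. For $v=f$ we get $m_{n,n}(v)=n!$, so the limit is the complex Gaussian $Z$ with density $\pi^{-1}e^{-\abs z^2}$. For $v=f^l$ the limit is $Z^l/l!$, because $I_a^b(f^l)=I_a^b(f)^l/l!$. When $l=2$ its density is $e^{-2\abs z}/(\pi\abs z)$.

When $l\geq3$ put $\theta=\pi/l<\pi/2$. In the manner of Stieltjes, observe that for $n\geq0$
\[
\int_0^\infty t^{ln}e^{-t}\sin(t\tan\theta-\theta)\,dt=(ln)!\,(\cos\theta)^{ln+1}\sin(ln\theta)=0.
\]
Multiplying the density of $Z$ by $1+\eta\sin(\abs z^2\tan\theta-\theta)$, with $0<\eta\leq1$, therefore changes the law of $Z^l/l!$ but none of its moments.
\end{example}

\begin{example}\label{ex:orthonormal}
Let $v=f_1f_2$ with $f_1,f_2$ orthonormal. Matthes and Risager show, using an identity of Fran\c con and Viennot, that the limit has density $\rho(\abs z)$, where
\[
\rho(r)=\frac14\int_0^1\frac{\sinh(\pi r/(2\sigma))}{\sigma^2\cosh^2(\pi r/(2\sigma))}\,dy,\qquad\sigma=\sqrt{y(1-y)}.
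\]
Here is a direct verification. Extend $b$ bilinearly to real combinations of words, and let $u_{n,k}=v^{\shuffle n}\shuffle f_2^{\shuffle k}$ and $\mu_{n,k}=b(u_{n,k},u_{n,k})$. For $(n,k)\neq(0,0)$, sorting by the first letter gives $u_{n,k}=nf_1u_{n-1,k+1}+kf_2u_{n,k-1}$, and so
\[
(2n+k)\mu_{n,k}=n^2\mu_{n-1,k+1}+k^2\mu_{n,k-1}.
\]
The formal series $Q_k(t)=\sum_n\mu_{n,k}t^{2n+k}/(n!^2k!)$ therefore satisfy
\[
Q_k'=(k+1)Q_{k+1}+kQ_{k-1},\qquad Q_k(0)=\delta_{k0}.
\]
This system, familiar from the Stieltjes--Rogers continued fraction for the secant numbers, determines the $Q_k$ degree by degree. It is solved by $\tan^kt/\cos t$. Hence
\[
\sum_{n\geq0}m_{n,n}(v)\frac{t^{2n}}{n!^2}=\frac1{\cos t}=\int_0^\infty\frac{\cosh(ts)}{\cosh(\pi s/2)}\,ds\qquad(\abs t<\pi/2).
\]
On the other hand, substituting $r=\sigma s$, using $\int_0^1\sigma^{2n}dy=n!^2/(2n+1)!$ and integrating by parts, we get
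\[
2\pi\int_0^\infty r^{2n+1}\rho(r)\,dr=\frac{n!^2}{(2n)!}\int_0^\infty\frac{s^{2n}\,ds}{\cosh(\pi s/2)}=m_{n,n}(v).
\]
By Theorem \ref{thm:distribution} the limit has density $\rho(\abs z)$.
\end{example}

\section{Distributions in arbitrary length}\label{sec:all}

We now prove Theorem \ref{thm:all}, again for every $\G$ and both orderings.

\begin{thm}
For every word $v=f_1\cdots f_l$ with $l\geq1$, the variable $W_M$ converges in distribution to $X(v)$.
\end{thm}

\begin{proof}
Let $\Phi\in C_c^\infty(\C)$. By Proposition \ref{prop:transfer} it suffices to show that
\begin{equation}\label{eq:goal}
A_y(\Phi(\xi_v))\to\E(\Phi(X(v)))\qquad\text{as }y\to0.
\end{equation}

For $\zeta\in\C^l$ define a diffusion $S^\zeta$ in $\C^l$ by
\[
S_j^\zeta(s)=\zeta_j+\int_0^sS_{j+1}^\zeta\,dB_j\qquad(1\leq j\leq l),
\]
with the convention $S_{l+1}^\zeta=\zeta_{l+1}=1$. Then $S_1^0(1)=X(v)$. Put
\[
U(s,\zeta)=\E\big(\Phi(S_1^\zeta(1-s))\big)\qquad(0\leq s\leq1).
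\]
The process $S^\zeta$ is affine in $\zeta$. Its coefficients are iterated It\^o integrals, whose moments of every order are bounded on $[0,1]$. So $U$ and all its $\zeta$-derivatives are bounded and continuous. Kolmogorov's backward equation \cite[Ch.~5]{Friedman} reads
\begin{equation}\label{eq:backward}
\partial_sU=-\sum_{j,k=1}^l\inprod{f_j}{f_k}D_{jk}U,\qquad D_{jk}=\zeta_{j+1}\overline{\zeta_{k+1}}\frac{\partial^2}{\partial\zeta_j\partial\overline{\zeta_k}}.
\end{equation}
It shows that $U$ is smooth, and that all its derivatives grow at most polynomially in $\zeta$, uniformly in $s$.

Let $N\geq1$. On the strip $e^{-N}\leq y\leq1$ put
\[
s(z)=\frac{\log(1/y)}N,\qquad\zeta_j(z)=\frac{F_{f_j\cdots f_l}(z)}{(\kappa N)^{(l+1-j)/2}},\qquad H(z)=U(s(z),\zeta(z)).
\]
The $\zeta_j$ are holomorphic, with $\zeta_j'=(\kappa N)^{-1/2}f_j\zeta_{j+1}$. By Proposition \ref{prop:bound}, each average $A_y(\abs\zeta^p)$ is bounded on the strip, uniformly in $N$.

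Apply $\Delta=y^2(\partial_x^2+\partial_y^2)=4y^2\partial_z\partial_{\overline z}$ to $H$. We have $\Delta s=y\abs{\nabla s}=1/N$ and $y\abs{\zeta_j'}\ll N^{-1/2}\abs{\zeta_{j+1}}$. So the chain rule gives, for some constant $C$,
\[
N\Delta H=\partial_sU+\frac4\kappa\sum_{j,k}y^2f_j\overline{f_k}\,D_{jk}U+O\big(N^{-1/2}(1+\abs\zeta)^C\big),
\]
where the error contains the terms with $\partial_s^2U$ and with the mixed derivatives in $s$ and $\zeta$. By \eqref{eq:backward} we obtain, uniformly on the strip,
\begin{equation}\label{eq:laplacian}
NA_y(\Delta H)=\sum_{j,k}A_y(\phi_{jk}\,D_{jk}U)+O(N^{-1/2}),
\end{equation}
where $\phi_{jk}=\frac4\kappa y^2f_j\overline{f_k}-\inprod{f_j}{f_k}$ is admissible and has mean zero.

The right side of \eqref{eq:laplacian} is uniformly bounded. Fix $s\in(0,1]$ and take $y=e^{-sN}$. Then $\zeta_j=s^{(l+1-j)/2}\xi_{f_j\cdots f_l}$, so $D_{jk}U(s,\zeta)$ is a fixed tame function of these normalized iterated integrals. By Proposition \ref{prop:key} the right side of \eqref{eq:laplacian} tends to $0$ as $N\to\infty$.

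Finally let $\psi(t)=A_{e^{-t}}(H)$ for $0\leq t\leq N$. By periodicity $\psi''(t)+\psi'(t)=A_{e^{-t}}(\Delta H)$. Dominated convergence therefore gives
\[
\psi(N)-\psi(0)+\psi'(N)-\psi'(0)=\int_0^1NA_{e^{-sN}}(\Delta H)\,ds\to0.
\]
The chain rule also gives $\psi'\ll N^{-1/2}$. Since $\zeta\to0$ uniformly on the line $y=1$, we have $\psi(0)\to U(0,0)=\E(\Phi(X(v)))$. Since $U(1,\zeta)=\Phi(\zeta_1)$, we have $\psi(N)=A_{e^{-N}}(\Phi(\xi_v))$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
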